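\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\pr}{pr}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\et}{\mathrm{et}}
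\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ladm}{\mathrm{ladm}}
\newcommand{\cycl}{\mathrm{cycl}}
\newcommand{\pad}{\varpi\text{-}\mathrm{ad}}
\newcommand{\fOrd}{\mathbb{O}\mathrm{rd}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fG}{\mathfrak G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bfG}{\mathbf G}
\newcommand{\barQ}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sK}{\mathscr K}

\begin{document}

\title{On the Galois action on the cohomology of $\fp^{\infty}$-towers\\ of Shimura curves}
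\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spie{\ss} has attached cohomology groups to the $\fp^{\infty}$-tower of a Shimura curve or modular curve and a character of $F_{\fp}^*$ with values in an Artinian $p$-adic algebra, and has described how decomposition groups act on them. We give a short proof of his theorem. It rests on the remark that, over a finite coefficient ring, the ordinary part of a smooth representation is the set of periodic points of the operator $U_{\fp}$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In this paper we give a short proof of the main theorem of Spie{\ss}'s article \cite{spiess}. That theorem appears there twice, for Shimura curves at the end of \S 5.6 and for modular curves at the end of \S 5.7. We treat both cases at once. It controls the infinitesimal Galois deformations that are used in \cite{spiessL} to compare automorphic and arithmetic $\mathscr L$-invariants. Its predecessors for $p$-adic families are due to Mazur and Wiles \cite{mw}, Wiles \cite{wiles2} and Hida \cite{hida}.

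The set-up is as follows. Let $F$ be a totally real field, $\fG=\Gal(\barQ/F)$, and $D$ a quaternion algebra over $F$ of discriminant $\fd$ that is split at exactly one archimedean place. Fix a prime $\fp\nmid\fd$ above $p$ and an ideal $\fn$ prime to $\fp\fd$. The curves attached to $D^*/F^*$, of level $\fn$ away from $\fp$ and of varying level at $\fp$, form a tower $X$ with an action of $G=\PGL_2(F_{\fp})$. Let $E/\bQ_p$ be finite, let $A$ be an Artinian local $E$-algebra with residue field $E$, and let $\chi:F_{\fp}^*\to A^*$ be a bounded continuous character with reduction $\overline\chi:F_{\fp}^*\to E^*$. The groups in question,
\[
\bH^i\,=\,\bH^i_{\pad}(X_{\barQ};A(\chi),E)(1),
\]
are built from $\Ext$-groups between the principal series induced from $\chi$, viewed as a sheaf on $X$, and a constant sheaf. Their definition is recalled in section \ref{sub:adic}.
\medskip

\noindent{\bf The theorem.} The interior part $\bH^1_!$ of $\bH^1$, which is all of $\bH^1$ unless $D=M_2(\bQ)$, lies in an exact sequence
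\[
0\lra \bH^{1,\circ}_!\lra \bH^1_!\lra \bH^{1,\et}_! .
\]
The decomposition group at $\fp$ acts on the outer terms by the characters that correspond to $\alpha^{-1}\chi$ and $\chi^{-1}$ under local class field theory, where $\alpha^{-1}$ corresponds to the cyclotomic character. The last map is onto if $\overline\chi^2\ne\alpha$. At primes not dividing $p\fd\fn$ all $\bH^i$ are unramified and satisfy the Eichler--Shimura relation. See Theorem \ref{theorem:main} for the precise statement, and Remark \ref{remarks:final} (b) for two misprints in the original one.
\medskip

\noindent{\bf Comparison with Hida's ordinary cohomology.} The main difficulty is to express $\bH^i$ through the cohomology of the individual curves. This amounts to computing the right derived functors of Emerton's functor $\Ord$. In \cite{spiess} this is done by developing the homological algebra of locally finite modules over a ring of Laurent polynomials, studying Hecke torsion with a height function on the Bruhat--Tits tree, and carrying out a d\'evissage in the coefficient ring. Hoff, Meier and Spie{\ss} \cite{hms} have since computed these functors for all reductive groups. They construct an equivariant sheaf on the flag variety in order to identify a localized compact induction with a parabolic induction, and deduce a flatness statement from this. In the locally analytic setting Gehrmann and Rosso \cite{gr} pass between principal series and finite level by means of a Koszul resolution.

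We use none of these constructions. Over a finite ring, $\Ord(V)$ is the union of the kernels of the operators $U^r-1$, where $U=U_{\fp}$. So one only has to know that $U^r-1$ is surjective on the invariants of an injective representation. Dually, a compactly supported function fixed by $U^r$ must vanish, and this holds because high powers of $U$ move its support out of every compact set. The whole computation consists of Lemmas \ref{lemma:escape} and \ref{lemma:periodic}.

The rest of the proof is shortened as well. We need no admissibility or control theorem for ordinary cohomology and no derived functors of $\Ord$ over a ring of characteristic zero. The determinant of the Galois representations replaces the argument with isotropic submodules in \cite{spiess}, and an explicit section replaces the study of a connecting homomorphism.
\medskip

\noindent{\bf Results and ideas taken from elsewhere.} Besides standard facts, we quote three results, all of which are quoted in \cite{spiess} too. They are Emerton's adjunction formula in degree zero, Eichler--Shimura theory for a single curve, and Wiles's theorem on a single ordinary form of weight two. From \cite{spiess} we take the definitions and the plan of passing through ordinary cohomology, but no lemma. The twist in Lemma \ref{lemma:classical} is Hida's (\cite{hida}, p.\ 130). Support arguments for Hecke operators on compact inductions go back to Barthel and Livn\'e \cite{bl}. Splitting an ordinary filtration by an element that separates its two characters is a familiar device in Hida theory.
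\medskip

Section \ref{section:local} contains the local argument. In section \ref{section:tower} we apply it to the tower, and in section \ref{section:galois} we determine the Galois action.

\section{Representations of $\PGL_2(F_{\fp})$ over a finite ring}
\label{section:local}

\subsection{Notation}

Let $\cO_{\fp}$ be the valuation ring of $F_{\fp}$ and $q$ the order of its residue field. Let $B=TN$ be the upper triangular subgroup of $G$. We identify $t\in F_{\fp}^*$ with $\left(\begin{smallmatrix}t&0\\0&1\end{smallmatrix}\right)\in T$, put $T^+=\cO_{\fp}\setminus\{0\}$ and fix a uniformizer $t_0\in T^+$. Let $N_0=\left(\begin{smallmatrix}1&\cO_{\fp}\\0&1\end{smallmatrix}\right)$. For $n\ge1$ let $K_n\subseteq G$ be the image of the group of matrices in $\GL_2(\cO_{\fp})$ congruent to $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ modulo $\fp^n$.

If $V$ is a smooth representation of $G$, the monoid $T^+$ acts on $V^{N_0}$ by
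\[
t*v\,=\sum_{x\in N_0/tN_0t^{-1}}xtv .
\]
We write $U$ for the action of $t_0$. The Iwahori decomposition gives $K_ntK_n=\coprod_x xtK_n$, with the same range of $x$. Hence $V^{N_0}$ is the increasing union of the $T^+$-stable submodules $V^{K_n}$, and $t$ acts on $V^{K_n}$ as the Hecke operator $[K_ntK_n]$.

In this section $\Lambda$ is a finite commutative local ring of residue characteristic $p$. Let $\Mod^{\sm}_\Lambda(G)$ be the category of smooth $\Lambda[G]$-modules. Let $\Mod^{\ladm}_\Lambda(T)$ be the category of smooth $\Lambda[T]$-modules that are unions of finite submodules. The latter are the discrete modules over the profinite completion of $T$, so they form an abelian category with enough injectives. For a $T$-module $W$ we let $W^\iota$ be $W$ with $t$ acting as $t^{-1}$. Parabolic induction $\Ind_B^G$ is smooth and unnormalized. It is exact and commutes with direct limits.

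\subsection{Periodic vectors and the functor $\Ord$}

For a $\Lambda[U]$-module $Y$ we put
\[
Y^{\per}\,=\,\{y\in Y\mid U^ry=y\text{ for some }r\ge1\}.
\]
The operator $U$ is bijective on this submodule. If $Y$ is finite, then $U^r$ is idempotent on $Y$ for all sufficiently divisible $r$. In that case $Y^{\per}$ is Hida's ordinary part $Y^{\ord}=\bigcap_kU^kY$.

For $V\in\Mod_\Lambda^{\sm}(G)$, Emerton defines $\Ord(V)$ as the module of $T^+$-equivariant maps $\phi:T\to V^{N_0}$ whose $T$-translates span a finitely generated $\Lambda$-module. Evaluation at $1$ identifies
\begin{equation}
\label{ordper}
\Ord(V)\,=\,(V^{N_0})^{\per}\,=\,\bigcup_n\,(V^{K_n})^{\per}.
\end{equation}
Indeed, as $\Lambda$ is finite, $\phi$ has finitely many translates, so it is fixed by some $t_0^r$. Then $v=\phi(1)$ satisfies $U^rv=v$, and $\phi(t)=(tt_0^{rk})*v$ for $k\gg0$. Conversely, if $U^rv=v$, this formula defines a $T^+$-equivariant map $\phi$. It is fixed by $t_0^r$ and by an open subgroup of $\cO_{\fp}^*$, hence by a subgroup of finite index in $T$.

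We quote the following adjunction formula (\cite{emerton}, Thm.\ 4.4.6; see also \cite{vigneras}, Cor.\ 7.3). For $W\in\Mod_\Lambda^{\ladm}(T)$ and $V\in\Mod_\Lambda^{\sm}(G)$ there is a natural isomorphism
\begin{equation}
\label{adjunction}
\Hom_{\Lambda[G]}(\Ind_B^GW,V)\,\cong\,\Hom_{\Lambda[T]}(W^\iota,\Ord(V)).
\end{equation}
(The references induce from the opposite Borel subgroup. Conjugation by the Weyl element accounts for the $\iota$.) As $\Ind_B^G$ is exact, it follows that $\Ord:\Mod_\Lambda^{\sm}(G)\to\Mod_\Lambda^{\ladm}(T)$ preserves injectives.

\subsection{Ordinary parts of a complex of injectives}

\begin{prop}
\label{prop:local}
Let $C$ be a complex of injective objects of $\Mod^{\sm}_\Lambda(G)$. Assume that for $n\gg0$ all the groups $H^i(C^{K_n})$ are finite. Then there are natural $T$-equivariant isomorphisms
\[
H^i(\Ord(C))\,\cong\,\varinjlim_n H^i(C^{K_n})^{\ord}.
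\]
\end{prop}

The proof uses two lemmas.

\begin{lemma}
\label{lemma:escape}
If $J$ is injective in $\Mod_\Lambda^{\sm}(G)$, then $U^r-1$ is surjective on $J^{K_n}$ for all $r,n\ge1$.
\end{lemma}

\begin{proof}
Put $K=K_n$. On $J^K=\Hom_{\Lambda[G]}(\Lambda[G/K],J)$ the operator $U$ is induced by the endomorphism $u$ of $\Lambda[G/K]$ that sends $[gK]$ to $g\cdot U[K]$. Its powers are given by
\[
u^j[gK]\,=\,g\cdot U^j[K]\,=\sum_{x\in N_0/t_0^jN_0t_0^{-j}}[gxt_0^jK].
\]
Since $J$ is injective, it is enough to show that $u^r-1$ is injective. Suppose $u^rf=f$, and let $S\subseteq G$ be the union of the finitely many cosets that occur in $f$. The set $S$ is compact and $SN_0=SK=S$. From $f=u^{rk}f$ we get $S\subseteq St_0^{rk}K$ for all $k\ge1$. If $S$ were not empty, all $t_0^{rk}$ would therefore lie in the compact set $S^{-1}S$. But they form an infinite closed discrete subset of $G$. So $f=0$.
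\end{proof}

\begin{lemma}
\label{lemma:periodic}
Let $Y$ be a complex of $\Lambda[U]$-modules with finite cohomology groups, such that $U^r-1$ is surjective on each term for all $r\ge1$. Then $H^i(Y^{\per})\to H^i(Y)^{\per}$ is bijective for all $i$.
\end{lemma}

\begin{proof}
Let $Y_r$ be the kernel of the surjection $U^r-1:Y\to Y$. The long exact cohomology sequence gives
\[
0\lra H^{i-1}(Y)/(U^r-1)\lra H^i(Y_r)\lra H^i(Y)^{U^r=1}\lra0 .
\]
We pass to the direct limit over $r$, ordered by divisibility. The limits of the last two terms are $H^i(Y^{\per})$ and $H^i(Y)^{\per}$. On the first term the transition map from $r$ to $rs$ is induced by $1+U^r+\dots+U^{r(s-1)}$. Let $r$ be so divisible that $U^r$ is idempotent on $H^{i-1}(Y)$. Then the first terms for $r$ and $rs$ are the same group, and the transition map is multiplication by $s$. This is zero for $s=\#\Lambda$, so the limit of the first terms vanishes.
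\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:local}]
By Lemma \ref{lemma:escape} we may apply Lemma \ref{lemma:periodic} to $Y=C^{K_n}$ for $n\gg0$. Now take the direct limit over $n$ and use \eqref{ordper}.
\end{proof}

\section{Cohomology of the tower}
\label{section:tower}

\subsection{Sheaves on the tower}

Let $\bfG=D^*/F^*$, regarded as an algebraic group over $F$. Let $\bA$, $\bA_f$ and $\bA_f^{\fp}$ be the rings of adeles, finite adeles and finite prime-to-$\fp$ adeles of $F$. Let $K^{\fp}\subseteq\bfG(\bA_f^{\fp})$ be the compact open subgroup defined by an Eichler order of level $\fn$. We denote by $\sK$ the set of compact open subgroups $K\subseteq G$ such that $\bfG(F)\cap gKK^{\fp}g^{-1}$ is torsionfree for all $g\in\bfG(\bA_f)$.

We have $K_n\in\sK$ for $n\gg0$, and only such $n$ will be considered. In fact, on nontrivial torsion elements of $\bfG(F)$ the function $\mathrm{tr}^2/\det$ takes values $2+\zeta+\zeta^{-1}\ne4$, where $\zeta\ne 1$ is one of the finitely many roots of unity of degree $\le2$ over $F$. On $K_n$ this function is congruent to $4$ modulo $\fp^n$.

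For $K\in\sK$ let $X_K$ be the base change to $\barQ$ of the canonical model over $F$ of
\[
\bfG(F)\backslash\big((\bC\setminus\bR)\times G/K\times\bfG(\bA_f^{\fp})/K^{\fp}\big).
\]
It is a smooth curve, affine if $D=M_2(\bQ)$ and projective otherwise. The group $\bfG(F)$ acts freely here. Hence each $G$-map $\rho:G/K'\to G/K$ induces a finite \'etale map $\rho:X_{K'}\to X_K$, and the functor $G/K\mapsto X_K$, extended to disjoint unions, preserves fibre products. In particular $X_{K'}\to X_K$ is Galois with group $K/K'$ if $K'$ is normal in $K$.

Let $R$ be a commutative ring. An {\it $R$-sheaf} $\sF$ on the tower $X$ is a family of \'etale sheaves of $R$-modules $\sF_K$ on $X_K$, for $K\in\sK$, with isomorphisms $\rho^*\sF_K\cong\sF_{K'}$ that are compatible with composition of the maps $\rho$. This is the concrete form of the definition in (\cite{spiess}, \S3.3). The $R$-sheaves form an abelian category $\Sh(X,R)$, in which kernels and colimits are formed on each $X_K$. We put
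\[
H^0(X_\infty,\sF)\,=\,\varinjlim_K\sF_K(X_K).
\]
This is a smooth $R[G]$-module. By Galois descent its $K$-invariants are $\sF_K(X_K)$.

\begin{lemma}
\label{lemma:formal}
(a) The functor $H^0(X_\infty,\,\cdot\,)$ has an exact left adjoint $M\mapsto M_X$.

\noindent(b) For $K\in\sK$ the functor $\sF\mapsto\sF_K$ has an exact left adjoint.
\end{lemma}

\begin{proof}
(a) For an open normal subgroup $K'$ of $K$, the $K/K'$-module $M^{K'}$ defines a locally constant sheaf on $X_K$ by descent from $X_{K'}$. Let $(M_X)_K$ be the direct limit of these sheaves. Its stalks are isomorphic to $M$, so $M\mapsto M_X$ is exact. By descent, a morphism $(M_X)_K\to\sF_K$ is the same as a $K$-equivariant map $M\to H^0(X_\infty,\sF)$. A family of such morphisms is compatible with all $\rho$ if and only if it comes from one $G$-equivariant map.

(b) For $K'\in\sK$ decompose $G/K'\times G/K$ into orbits $G/H_j$, and let $a_j:X_{H_j}\to X_{K'}$ and $b_j:X_{H_j}\to X_K$ be the projections. For a sheaf $\sG$ on $X_K$ put $\sG'_{K'}=\bigoplus_j a_{j*}b_j^*\sG$. By base change this defines an object $\sG'$ of $\Sh(X,R)$. As $a_j$ is finite \'etale, $a_{j*}$ is exact and left adjoint to $a_j^*$. So $\sG\mapsto\sG'$ is exact, and a morphism $\sG'\to\sF$ is a compatible family of maps $b_j^*\sG\to a_j^*\sF_{K'}=b_j^*\sF_K$. Compatibility says that these maps descend to a map $\sG\to\sF_K$.
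\end{proof}

By (b) the category $\Sh(X,R)$ has a set of generators, hence enough injectives. Let $\sF\to\sI$ be an injective resolution. The two right adjoints in the lemma preserve injectives. Therefore $C=H^0(X_\infty,\sI)$ is a complex of injective smooth $R[G]$-modules, and
\begin{equation}
\label{complex}
H^i(C^K)\,=\,H^i(X_K,\sF_K),\qquad H^i(\Hom_{R[G]}(M,C))\,=\,\Ext^i_{\Sh(X,R)}(M_X,\sF).
\end{equation}
Double cosets act on $C^K$ by pull-back and trace, so they induce the usual Hecke operators on $H^i(X_K,\sF_K)$.

\subsection{$\varpi$-adic cohomology}
\label{sub:adic}

Let $\cO$ be the valuation ring of $E$, let $\varpi$ be a uniformizer and put $\cO_m=\cO/\varpi^m$. We write $A(\chi)$ for $A$ with $T$ acting through $\chi$. As $\chi$ is bounded, there is an $\cO$-order $W\subseteq A$ that contains $\chi(T)$. We view $W$ as a $T$-stable lattice in $A(\chi)$. The $T$-modules $W_m=W/\varpi^m$ are finite and smooth. The groups of (\cite{spiess}, \S4.2), with a Tate twist, are
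\begin{equation}
\label{defH}
\bH^i\,=\,E\otimes_{\cO}\varprojlim_m\,\Ext^i_{\Sh(X,\cO_m)}\big((\Ind_B^GW_m)_X,\cO_m(1)\big).
\end{equation}
Multiplication on $W$ makes them $A$-modules.

The transition maps are induced by reduction. To make them explicit, choose an injective resolution $\sI$ of $(E/\cO)(1)$ in $\Sh(X,\cO)$. This sheaf and all terms of $\sI$ are $\varpi$-divisible, so $\sI[\varpi^m]$ is an injective resolution of $\cO_m(1)$ in $\Sh(X,\cO_m)$. Put
\[
C_m\,=\,H^0(X_\infty,\sI[\varpi^m]).
\]
Then $\varpi:C_{m+1}\to C_m$ lifts the reduction $\cO_{m+1}(1)\to\cO_m(1)$ and induces the transition maps via \eqref{complex}.

Let $\bT=\bZ[T_{\fq}\mid\fq\nmid p\fd\fn]$ be the Hecke algebra. An element of $\fG$ is an automorphism of the tower, and $T_{\fq}$ is a finite \'etale correspondence on it. Both commute with $G$. By pull-back and trace they therefore define $G$-equivariant endomorphisms of $C_m$, unique up to homotopy. These induce the actions of $\fG$ and $\bT$ on $H^i(X_K,\cO_m(1))$ and on $\bH^i$. All isomorphisms below are natural in $C_m$, so they respect these actions.

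\subsection{Ordinary cohomology}

On the finite free $\cO$-module $H^1(X_{K_n},\cO)(1)$ the powers $U^{k!}$ converge to Hida's idempotent $e$. We put
\[
L\,=\,\varinjlim_n\, e\,H^1(X_{K_n},\cO)(1).
\]
The transition maps are injective, because pull-back followed by trace is multiplication by the degree. The $\cO$-module $L$ is torsionfree and $U$ is bijective on it. So it carries commuting actions of $T$, $\fG$ and $\bT$.

\begin{prop}
\label{prop:degreeone}
We have $H^1(\Ord(C_m))=L/\varpi^m$, and $H^i(\Ord(C_m))=0$ for $i\ne1$.
\end{prop}

\begin{proof}
By Prop.\ \ref{prop:local} and \eqref{complex} we have
\begin{equation}
\label{hida}
H^i(\Ord(C_m))\,=\,\varinjlim_n H^i(X_{K_n},\cO_m(1))^{\ord}.
\end{equation}
This vanishes for $i>2$. By strong approximation, the reduced norm identifies $\pi_0(X_K)$ with $\bA_f^*/F_+^*(\bA_f^*)^2\Nrd(KK^{\fp})$, where $F_+^*$ is the group of totally positive elements. In particular $N_0$ acts trivially on $H^0(X_\infty,\cO_m(1))$. So in degree $0$ we have $U=qt_0$, which is nilpotent.

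In degree $2$ only projective curves have to be considered. For $n\gg0$ the group $1+\fp^n\cO_{\fp}$ consists of squares, so $X_{K_{n+1}}\to X_{K_n}$ is bijective on components. It has degree $[K_n:K_{n+1}]=q^2$. Thus the transition maps on $H^2$ are multiplication by $q^2$, and the limit is zero.

Finally $H^2(X_{K_n},\cO)$ is torsionfree, so $H^1(X_{K_n},\cO_m(1))=H^1(X_{K_n},\cO)(1)/\varpi^m$. The ordinary part of this finite module is the image of $e$. This gives the assertion in degree $1$.
\end{proof}

For an $\cO[T]$-module $Y$ we put $\widehat Y=\varprojlim_mY/\varpi^m$ and
\[
h(Y)\,=\,\Hom_{E[T]}\big(A(\chi^{-1}),\,\widehat Y\otimes_{\cO}E\big).
\]
This is an $A$-module via $(a\Phi)(b)=\Phi(ab)$. The functor $h$ is $\cO$-linear and has the following two properties.
\begin{itemize}
\item[(h1)] The action of $t\in T$ on $Y$ induces multiplication by $\chi(t)^{-1}$ on $h(Y)$.
\item[(h2)] If $0\to Y'\to Y\to Y''\to0$ is exact and $Y''$ is torsionfree, then $0\to\widehat{Y'}\to\widehat Y\to\widehat{Y''}\to0$ and $0\to h(Y')\to h(Y)\to h(Y'')$ are exact.
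\end{itemize}
The first is the $T$-equivariance of $\Phi$. The second holds because the given sequence stays exact modulo $\varpi^m$ and the transition maps are surjective.

\begin{corollary}
\label{corollary:comparison}
(a) There is a canonical isomorphism of $A[\fG]\otimes\bT$-modules $\bH^1\cong h(L)$.

\noindent(b) An element of $\cO[\fG]\otimes\bT$ that annihilates $L$ annihilates $\bH^i$ for all $i\ge0$.
\end{corollary}

\begin{proof}
By \eqref{complex} and \eqref{adjunction}, the $m$-th term of the limit \eqref{defH} is $H^i(\Hom_{\cO_m[T]}(W_m^\iota,\Ord(C_m)))$. The complex $\Ord(C_m)$ is bounded below and consists of injectives. By Prop.\ \ref{prop:degreeone} its only cohomology is $L/\varpi^m$, in degree $1$. So the $m$-th term is naturally isomorphic to
\[
\Ext^{i-1}_{\Mod_{\cO_m}^{\ladm}(T)}(W_m^\iota,L/\varpi^m).
\]
This implies (b). For $i=1$ the limit over $m$ is $\Hom_{\cO[T]}(W^\iota,\widehat L)$. Since $W$ is finitely generated over $\cO$ and $\widehat L$ is torsionfree, tensoring with $E$ gives (a).
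\end{proof}

\section{The Galois action}
\label{section:galois}

Let $\fG_{\fp}\subseteq\fG$ be a decomposition group at $\fp$. We write $\Frob_{\fq}$ for an arithmetic Frobenius element at $\fq$, and normalize reciprocity maps so that uniformizers go to arithmetic Frobenius elements. The local map $\rec:T\to\fG_{\fp}^{\ab}$ then satisfies
\[
\chi_{\cycl}\circ\rec=\alpha^{-1},\qquad\text{where }\ \alpha(t)=\Norm_{F_{\fp}/\bQ_p}(t)\,|t|\in\bZ_p^*\ \text{ and }\ |t_0|=q^{-1}.
\]

\subsection{Relation to automorphic forms}

Fix $E\subseteq\barQ_p\cong\bC$. By a {\it form} we mean an infinite-dimensional cuspidal automorphic representation $\pi$ of $(D\otimes_F\bA)^*$ of parallel weight two whose central character has finite order. Let $V_\pi$ be the associated irreducible two-dimensional representation of $\fG$ over $\barQ_p$. It is normalized so that, for almost all $\fq$, the trace of $\Frob_{\fq}$ is the eigenvalue of $T_{\fq}$ on $\pi$. We write $H^1_!$ for the image of $H^1_c$ in $H^1$. We quote two classical results.
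\medskip

\noindent{\bf (ES)} (\cite{deligne}; \cite{carayol1}, \S10; \cite{carayol2}, \S2.) {\it For $\fq\nmid p\fd\fn$ the module $H^1(X_K,\bQ_p)(1)$ is unramified at $\fq$ and annihilated by $\Frob_{\fq}^2-T_{\fq}\Frob_{\fq}+\Norm(\fq)$. There is a decomposition
\[
H^1_!(X_K,\barQ_p)(1)\,\cong\,\bigoplus_\pi\,\pi_{\fp}^K\otimes(\pi_f^{\fp})^{K^{\fp}}\otimes V_\pi ,
\]
compatible with $\fG$, with Hecke operators and with change of $K$. Here $\pi$ runs over the forms with trivial central character, and $\det V_\pi=\chi_{\cycl}$ for these.}
\medskip

\noindent{\bf (W)} (\cite{wiles1}, Thm.\ 2.2; \cite{wiles2}, Lemma 2.1.5; see also Remark \ref{remark:parity}.) {\it Let $\pi$ be a form. Suppose that $\pi_{\fp}$ contains an eigenvector of $U$ that is fixed by $\left(\begin{smallmatrix}\cO_{\fp}^*&\cO_{\fp}\\0&1\end{smallmatrix}\right)$ and whose eigenvalue $\lambda$ is a $p$-adic unit. Then $V_\pi|_{\fG_{\fp}}$ has an unramified quotient of dimension one on which $\Frob_{\fp}$ acts by $\lambda$.}
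\medskip

In classical terms, the newform in (W) is ordinary at $\fp$ and $\lambda$ is the unit root of its Hecke polynomial at $\fp$.

We say that an $\cO[T\times\fG_{\fp}]$-module $Y$ is of {\it multiplicative type} (resp.\ of {\it \'etale type}) if $\fG_{\fp}$ acts through $\fG_{\fp}^{\ab}$ and $\rec(t)$ acts as $\alpha(t)^{-1}t^{-1}$ (resp.\ as $t$) for all $t\in T$. Every $Y$ has a largest submodule $Y^\circ$ of multiplicative type, and it is cut out by linear equations. So if $Y$ is torsionfree, then $Y/Y^\circ$ is torsionfree and $Y^\circ\otimes_{\cO}\barQ_p=(Y\otimes_{\cO}\barQ_p)^\circ$. We apply this to
\[
P\,=\,\varinjlim_n\,e\,H^1_!(X_{K_n},\cO)(1)\,\subseteq\,L,
\]
and put $P^{\et}=P/P^\circ$. If $D$ is a division algebra, then $P=L$. For modular curves, the residues at the cusps embed $H^1/H^1_!$ into a free $\cO$-module. So $L/P$ is torsionfree in all cases.

\begin{prop}
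\label{prop:filtration}
The module $P^{\et}$ is torsionfree and of \'etale type.
\end{prop}

We first consider one form. Let $\pi_{\fp}^{\ord}\subseteq\pi_{\fp}^{N_0}$ be the sum of the generalized eigenspaces of $U$ whose eigenvalues are $p$-adic units.

\begin{lemma}
\label{lemma:classical}
Let $\pi$ be a form with trivial central character and with $\pi_{\fp}^{\ord}\ne0$.

\noindent(a) The space $\pi_{\fp}^{\ord}$ is a line. So $T$ acts on it through a smooth character $\psi$ with unit values.

\noindent(b) There is a $\fG_{\fp}$-stable line in $V_\pi$ on which $\rec(t)$ acts by $\alpha(t)^{-1}\psi(t)^{-1}$, and $\rec(t)$ acts on the quotient by $\psi(t)$.
\end{lemma}

\begin{proof}
(a) The projection from $\pi_{\fp}^{N_0}$ to the Jacquet module $(\pi_{\fp})_N$ carries $U$ to $qt_0$. A vector $v$ in its kernel has average zero over every large compact open subgroup of $N$. Hence $U^kv=t_0^k\sum_{x\in t_0^{-k}N_0t_0^k/N_0}xv=0$ for $k\gg0$, and so $\pi_{\fp}^{\ord}$ embeds into $(\pi_{\fp})_N$. The latter has dimension $\le1$ unless $\pi_{\fp}$ is a principal series $\Ind_B^G\eta$. In that case it has dimension two, with characters $\eta$ and $\eta^{-1}|\cdot|$ (\cite{bh}, \S9). The two eigenvalues of $qt_0$ then have product $q$, so they are not both units.

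(b) Choose a character $\xi$ of $\bA^*/F^*$ of finite order such that $\xi_{\fp}=\psi$ on $\cO_{\fp}^*$ (\cite{at}, Ch.\ X). The form $\pi'=\pi\otimes(\xi^{-1}\circ\Nrd)$ satisfies the hypothesis of (W) with $\lambda=(\psi\xi_{\fp}^{-1})(t_0)$. So $V_{\pi'}\cong V_\pi\otimes\xi^{-1}$ has a one-dimensional quotient on which $\rec(t)$ acts by $(\psi\xi_{\fp}^{-1})(t)$. Twisting back gives the required quotient of $V_\pi$. The action on its kernel follows from $\det V_\pi=\chi_{\cycl}$.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:filtration}]
By (ES), the $T\times\fG_{\fp}$-module $Y=P\otimes_{\cO}\barQ_p$ is a direct sum of copies of the modules $\pi_{\fp}^{\ord}\otimes V_\pi$. By Lemma \ref{lemma:classical} each of these has a submodule of multiplicative type with quotient of \'etale type. Hence $Y/Y^\circ$ is of \'etale type. As $P$ is torsionfree, $P^{\et}$ embeds into $Y/Y^\circ$.
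\end{proof}

\begin{remark}
\label{remark:parity}
In \cite{wiles1} the degree $[F:\bQ]$ is assumed to be odd. As noted in (\cite{spiess}, \S5.6), the proof applies to any form that occurs on a Shimura curve. One can also read off (W) in even degree from (\cite{saito}, Thm.\ 1), whose hypothesis holds because $D$ is then ramified at a finite place. By that theorem $V_\pi^\vee$ is potentially semistable at $\fp$, and the Weil group acts on $D_{\mathrm{pst}}(V_\pi^\vee)$ as prescribed by $\pi_{\fp}$. So there are two characters, of slopes $0$ and $1$, and the first is unramified with value $\lambda$ on a geometric Frobenius. The part of slope $0$ is killed by monodromy, and it is weakly admissible because the Hodge filtration jumps only at $0$ and $1$. By \cite{fontaine} it comes from a line in $V_\pi^\vee$ with Hodge--Tate weights $0$, on which the Weil group acts by that same character. Dualizing gives (W).
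\end{remark}

\subsection{Cohomology of Shimura curves and modular curves}

We define the $A[\fG_{\fp}]\otimes\bT$-modules
\[
\bH^1_!=h(P),\qquad \bH^{1,\circ}_!=h(P^\circ),\qquad \bH^{1,\et}_!=h(P^{\et}).
\]
By Cor.\ \ref{corollary:comparison} (a) and (h2), $\bH^1_!$ is a submodule of $\bH^1$. It equals $\bH^1$ if $D$ is a division algebra.

\begin{theorem}
\label{theorem:main}
(a) The sequence of $A[\fG_{\fp}]\otimes\bT$-modules
\begin{equation}
\label{main}
0\lra\bH^{1,\circ}_!\lra\bH^1_!\lra\bH^{1,\et}_!
\end{equation}
is exact. On $\bH^{1,\circ}_!$ and $\bH^{1,\et}_!$ the group $\fG_{\fp}$ acts through $\fG_{\fp}^{\ab}$, and
\[
\rec(t)\,x=\alpha(t)^{-1}\chi(t)\,x,\qquad \rec(t)\,y=\chi(t)^{-1}\,y
\]
for all $t\in T$, $x\in\bH^{1,\circ}_!$ and $y\in\bH^{1,\et}_!$. If $\overline\chi^2\ne\alpha$, then the last map in \eqref{main} is surjective.
\medskip

\noindent(b) Let $i\ge0$ and $\fq\nmid p\fd\fn$. Then $\bH^i$ is unramified at $\fq$, and
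\[
\Frob_{\fq}^2-T_{\fq}\Frob_{\fq}+\Norm(\fq)=0
\]
on $\bH^i$. In particular this holds on $\bH^1_!$.
\end{theorem}

\begin{proof}
(a) By Prop.\ \ref{prop:filtration} and (h2) the sequence is exact. The module $P^\circ$ is of multiplicative type and $P^{\et}$ is of \'etale type, so (h1) gives the assertions on the action of $\fG_{\fp}$.

Now let $t\in T$, and let $\sigma\in\fG_{\fp}$ be a lift of $\rec(t)$. The endomorphism $\sigma-\alpha(t)^{-1}t^{-1}$ of $P$ commutes with $T$ and kills $P^\circ$. So it defines a $T$-equivariant map $s:P^{\et}\to P$. Its composite with the projection $\pr:P\to P^{\et}$ is $t-\alpha(t)^{-1}t^{-1}$. By (h1), $h(\pr)\circ h(s)$ is multiplication by
\[
\chi(t)^{-1}-\alpha(t)^{-1}\chi(t)\,\in\,A.
\]
If we choose $t$ with $\overline\chi(t)^2\ne\alpha(t)$, this element is a unit of the local ring $A$. Hence $h(\pr)$ is surjective.

(b) The modules $H^1(X_{K_n},\cO)(1)$ are torsionfree. So by (ES), $L$ is annihilated by $\Frob_{\fq}^2-T_{\fq}\Frob_{\fq}+\Norm(\fq)$ and by $\tau-1$ for every $\tau$ in an inertia group at $\fq$. Now apply Cor.\ \ref{corollary:comparison} (b).
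\end{proof}

\begin{remarks}
\label{remarks:final}
(a) The terms of \eqref{main} are those of \cite{spiess}. The $H^i(\Ord(C_m))$ are the values at $\cO_m(1)$ of the derived functors of $\sF\mapsto\Ord(H^0(X_\infty,\sF))$. So by Prop.\ \ref{prop:degreeone}, $\widehat L$ is the module called $\fOrd^1_{\pad}(X_{\barQ},\cO)(1)$ there. For modular curves, its submodule $\fOrd^1_{\pad,!}(X_{\barQ},\cO)(1)$ is the image of the completion of $\varinjlim_n eH^1_c(X_{K_n},\cO)(1)$. This image is $\widehat P$ by (h2), because $P$ and $L/P$ are torsionfree. Finally, the submodule marked with a superscript $0$ in \cite{spiess} is by construction the completion of $P^\circ$, and by (h2) the quotient by it is the completion of $P^{\et}$.
\medskip

\noindent(b) In \cite{spiess} part (b) of the theorem is printed with $+T_{\fq}$ instead of $-T_{\fq}$, and with unramifiedness outside $p\fn$ instead of $p\fd\fn$. Both are misprints. The proof given there starts from the facts that $V_\pi$ is unramified outside $p\fd\fn$ and that $\Frob_{\fq}$ has trace $T_{\fq}$ and determinant $\Norm(\fq)$, which lead to the statement above. At primes dividing $\fd$ the representations $V_\pi$ are in fact ramified \cite{carayol2}.
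\medskip

\noindent(c) The proof of \eqref{hida} uses only Lemma \ref{lemma:formal} and the finiteness of cohomology at each level. So it also gives the comparison between derived and Hida's ordinary cohomology stated in the introduction of \cite{spiess}, for constructible $\Lambda$-sheaves on quaternionic towers of any positive dimension.
\end{remarks}

\end{document}
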